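\documentclass[12pt,a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,eucal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dom}{\mathop{\mathcal{D}}}

\begin{document}

\title[Large mass asymptotics for scalar shell interactions]
{An elementary proof of the large mass asymptotics for Lorentz scalar shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Holzmann, Ourmi\`eres-Bonafos and Pankrashkin compares, for large mass, all discrete eigenvalues of the three-dimensional Dirac operator with an attractive Lorentz scalar shell interaction to the eigenvalues of a Schr\"odinger operator on the shell. We give a short self-contained proof. The lower bound, which is the difficult part, is obtained by averaging along the normals against one explicit weight and applying the Cauchy-Schwarz inequality. No auxiliary eigenvalue problem has to be solved. The argument also removes the logarithmic factors from the remainders in the eigenvalue expansion and in the Weyl law.
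\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

The Dirac operator is the Hamiltonian of a relativistic particle of spin $\frac12$, see \cite{T}, and a potential concentrated near a surface is commonly modeled by a $\delta$-potential on the surface itself. Such shell interactions were studied for spheres in \cite{DES} and for general surfaces in \cite{AMV}. We refer to \cite{BEHL,OP} for later developments and to \cite{BKMP,HLV} for recent work on Lipschitz surfaces and unbounded curves.

The Lorentz scalar interaction of strength $\tau\in\RR$ on a compact surface $\Sigma\subset\RR^3$ corresponds to the formal expression
\[
A_{m,\tau}=-\rmi\alpha\cdot\nabla+m\beta+\tau\beta\delta_\Sigma .
\]
Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{HOP} discovered that for $\tau<0$ and $m\to+\infty$ the discrete spectrum of $A_{m,\tau}$ is described by an $m$-independent Schr\"odinger operator $\Upsilon_\tau$ on $\Sigma$ with a Yang-Mills potential. Their main result \cite[Theorem~4.1]{HOP} is a two-sided estimate which holds for all discrete eigenvalues at once, up to the edge of the essential spectrum. Our aim is to prove it by elementary means. For fixed $\tau<0$ and $m\to+\infty$ we obtain the following.
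\begin{itemize}
\item[(A)] Let $\lambda_j$ be the eigenvalues of $\Upsilon_\tau\oplus\Upsilon_\tau$. Uniformly over all eigenvalues $E_j(A_{m,\tau}^2)<m^2$ one has
\[
E_j(A_{m,\tau}^2)=\Big(\frac{\tau^2-4}{\tau^2+4}\Big)^2m^2+\lambda_j+\cO\Big(\frac{1+|\lambda_j|}{m}\Big).
\]
\item[(B)] For $\tau\ne-2$ and fixed $j$, the $j$-th positive eigenvalue of $A_{m,\tau}$ equals
\[
\frac{|\tau^2-4|}{\tau^2+4}\,m+\frac{\tau^2+4}{|\tau^2-4|}\,\frac{E_j(\Upsilon_\tau)}{2m}+\cO\Big(\frac1{m^2}\Big).
\]
\item[(C)] The number of discrete eigenvalues of $A_{m,\tau}$ is
\[
\frac{16}{\pi}\,\frac{\tau^2}{(\tau^2+4)^2}\,|\Sigma|\,m^2+\cO(m).
\]
\end{itemize}
Assertion (A) contains the theorem of \cite{HOP}, see Corollary~\ref{cor-hop}. Assertions (B) and (C) were proved in \cite{HOP} with an additional factor $\log m$ in the remainders.

The proof in \cite{HOP} starts with Dirichlet-Neumann bracketing in a shrinking neighborhood of $\Sigma$. It then analyzes two matrix transmission problems on an interval by means of transcendental equations, and it estimates the commutators of the tangential gradient with a spectral projector that varies along $\Sigma$. We know of no other proof of the uniform estimate. The related MIT bag model was treated earlier in \cite{ALTR}. For that model, Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} found a more transparent argument, which combines an expansion in the eigenfunctions of a one-dimensional operator with monotone convergence; see also \cite{F}. It gives the limit of each fixed eigenvalue, without a remainder.

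We replace the spectral analysis in the normal variable by the following computation. Let $k>0$, $y\in H^1(0,\infty)$ and $\psi(t)=\sqrt{2k}\,e^{-kt}$. Put $v=\int y\psi$ and write $y(0)=\psi(0)(v+z)$. Integration by parts gives $\int y'\psi=-k(v+2z)$, so by the Cauchy-Schwarz inequality
\begin{equation}\label{eq-model}
\int_0^\infty|y'|^2\,\dd t-k|y(0)|^2\ge k^2|v+2z|^2-2k^2|v+z|^2=-k^2|v|^2+2k^2|z|^2 .
\end{equation}
The right-hand side involves only the average of $y$ and its boundary value. The component of $y$ orthogonal to $\psi$ never has to be estimated, so no spectral gap is needed. The same computation works near a curved surface after a correction of the weight. As the weight is a scalar function, the transmission condition plays no role until the last step, where the term $2k^2|z|^2$ enforces it.

Several ingredients come from earlier work. The passage to the form of $A_{m,\tau}^2$, the intermediate form on $\Sigma$ and the use of product test functions for the upper bound are those of \cite{HOP}, and we include short proofs. Comparing eigenvalues by projecting onto a transverse mode is a standard device for Robin Laplacians \cite{PP,KOP}. Our use of a scalar profile, with the matrix condition recovered afterwards, is close in spirit to \cite{MOP}. Estimate \eqref{eq-model} is an instance of the classical dual variational principle, in which a test flux bounds an energy from below. The contribution of this note is the curved version of \eqref{eq-model}, Lemma~\ref{lem-av}, and the resulting proof of (A).

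The text is organized as follows. Section~\ref{sec-op} computes the form of $A_{m,\tau}^2$ and derives the self-adjointness from it, without integral operators. In Section~\ref{sec-large} we state (A) as Theorem~\ref{thm-main}, deduce (B) and (C), and reduce the theorem to two form inequalities, which are proved in Subsections~\ref{ssec-up} and~\ref{ssec-low}. No result of \cite{HOP} is assumed. Apart from textbook facts, the only external input is the Weyl law for the Laplace-Beltrami operator, and it is used for (C) only.

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise scalar product and norm, and $\|\cdot\|$ for the $L^2$-norm over the set on which a function is defined. For a lower semibounded self-adjoint operator $L$ with quadratic form $\ell$ we set
\[
E_j(L):=\inf_{\substack{F\subset\dom(\ell)\\ \dim F=j}}\ \sup_{0\ne u\in F}\frac{\ell(u)}{\|u\|^2},
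\qquad
\cN(L,E):=\#\{j:E_j(L)<E\}.
\]
By the min-max principle, if $\cN(L,E)$ is finite, then the spectrum of $L$ below $E$ consists exactly of the eigenvalues $E_j(L)$ with $j\le\cN(L,E)$, counted with multiplicities.

With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, the Dirac matrices are
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
They are Hermitian, unitary and pairwise anticommuting. We put $\alpha\cdot x=\sum\alpha_jx_j$ and $\sigma\cdot x=\sum\sigma_jx_j$, and recall that $(\sigma\cdot x)(\sigma\cdot y)=x\cdot y+\rmi\sigma\cdot(x\times y)$.

Throughout, $\Omega_+\subset\RR^3$ is a bounded $C^4$ domain with boundary $\Sigma$ and outer unit normal $\nu$, and $\Omega_-:=\RR^3\setminus\overline{\Omega_+}$. The eigenvalues of $S:=\dd\nu$ are $\kappa_1,\kappa_2$, and $M:=\frac12(\kappa_1+\kappa_2)$, $K:=\kappa_1\kappa_2$. At a given point of $\Sigma$ we denote by $e_1,e_2$ an orthonormal tangent basis with $\partial_{e_a}\nu=\kappa_ae_a$. The letter $C$ stands for positive constants which may change from line to line. These constants, and those in $\cO(\cdot)$, depend only on $\Sigma$ and $\tau$ unless an index $j$ has been fixed.

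\section{The operator and its square}\label{sec-op}

\subsection{Transmission condition}

In this section $m,\tau\in\RR$ are arbitrary. Set
\[
D_m:=-\rmi\alpha\cdot\nabla+m\beta,\qquad \Gamma:=\alpha\cdot\nu,\qquad \cB:=-\rmi\beta\Gamma,\qquad \theta:=\frac{4}{\tau^2+4}.
\]
The matrices $\Gamma$ and $\cB$ are Hermitian and unitary, and they anticommute. The operator $A_{m,\tau}$ in $L^2(\RR^3,\CC^4)$ acts as $D_m$ in $\Omega_+$ and in $\Omega_-$. Its domain consists of the functions $u=(u_+,u_-)$ with $u_\pm\in H^1(\Omega_\pm,\CC^4)$ and
\begin{equation}\label{eq-tc}
\cB(u_+-u_-)=\frac{\tau}{2}\,(u_++u_-)\quad\text{on }\Sigma .
\end{equation}

The Hermitian matrices $U_\pm:=\sqrt{\theta/2}\,\big(\cB\pm\frac\tau2\big)$ satisfy
\begin{equation}\label{eq-alg1}
U_+^2+U_-^2=1,\qquad U_+\cB U_+-U_-\cB U_-=\tau\theta .
\end{equation}
Moreover, if an operator $X$ anticommutes with $\cB$, then
\begin{equation}\label{eq-alg2}
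U_+XU_+=\frac\theta2\Big(\frac{\tau^2}{4}-1\Big)X=U_-XU_- .
\end{equation}
By \eqref{eq-alg1}, at each $s\in\Sigma$ the map
\[
U(s):\CC^4\to\CC^8,\qquad Ug:=(U_+g,U_-g),
\]
is an isometry. Its range is the set of solutions of \eqref{eq-tc} at $s$: each pair $Ug$ is a solution, and the solutions form a four-dimensional space, since $u_++u_-$ determines $u_+-u_-$. Hence the traces of any $u\in\dom(A_{m,\tau})$ can be written as $u_\pm=U_\pm g$ with $g\in H^{\frac12}(\Sigma,\CC^4)$ and $|g|^2=|u_+|^2+|u_-|^2$.

\subsection{Quadratic form}

The next identity is equivalent to \cite[Proposition~3.1]{HOP}. We derive it from an anticommutation relation that is familiar in spin geometry, cf.~\cite{HMR,MOP}.

\begin{prop}\label{prop-form}
For $u\in\dom(A_{m,\tau})$ one has
\begin{multline*}
\|A_{m,\tau}u\|^2=\|\nabla u_+\|^2+\|\nabla u_-\|^2+m^2\|u\|^2\\
+\int_\Sigma\Big((m\tau\theta+M)|u_+|^2+(m\tau\theta-M)|u_-|^2\Big)\dd\Sigma .
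\end{multline*}
\end{prop}

\begin{proof}
For a smooth function $u$ the anticommutation relations give
\[
|D_mu|^2=|\nabla u|^2+m^2|u|^2+\sum_{j\ne l}\partial_j\langle u,\alpha_j\alpha_l\partial_lu\rangle
+m\sum_j\partial_j\langle u,-\rmi\beta\alpha_ju\rangle .
\]
If $u_\pm$ are restrictions of functions from $C_c^\infty(\RR^3,\CC^4)$, the divergence theorem yields
\begin{equation}\label{eq-green}
\|D_mu_\pm\|^2=\|\nabla u_\pm\|^2+m^2\|u_\pm\|^2\pm\int_\Sigma\big\langle u_\pm,(T+m\cB)u_\pm\big\rangle\,\dd\Sigma,
\end{equation}
where
\[
T:=\sum_{j\neq l}\nu_j\alpha_j\alpha_l\partial_l=\Gamma(\alpha\cdot\nabla)-\partial_\nu=\sum_{a=1}^2\Gamma\,(\alpha\cdot e_a)\,\partial_{e_a}.
\]
This is a tangential first order operator, so it is bounded from $H^{\frac12}(\Sigma)$ to $H^{-\frac12}(\Sigma)$. By density, \eqref{eq-green} holds for all $u_\pm\in H^1(\Omega_\pm,\CC^4)$, with the integral read as a duality pairing.

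Since $\partial_{e_a}\Gamma=\kappa_a\,\alpha\cdot e_a$ and $\Gamma$ anticommutes with $\alpha\cdot e_a$, the product rule gives $T\Gamma=2M\Gamma-\Gamma T$. Furthermore, $T$ commutes with $\beta$. Thus $T-M$ anticommutes with $\cB$. Now add the two identities \eqref{eq-green}, insert $u_\pm=U_\pm g$ and write $T+m\cB=(T-M)+M+m\cB$. The terms with $T-M$ cancel by \eqref{eq-alg2}, and those with $m\cB$ add up to $m\tau\theta\|g\|^2$ by \eqref{eq-alg1}.
\end{proof}

\subsection{Self-adjointness}

We use the method of continuity \cite[Theorem~5.2]{GT}. It states that if $L_0,L_1$ are bounded operators between Banach spaces, $L_0$ is surjective, and $\|x\|\le C\|(1-r)L_0x+rL_1x\|$ for all $x$ and all $r\in[0,1]$, then $L_1$ is surjective.

\begin{prop}\label{prop-sa}
The operator $A_{m,\tau}$ is self-adjoint. Its essential spectrum contains all $\lambda\in\RR$ with $|\lambda|\ge|m|$, and for any $\lambda$ the kernels of $A_{m,\tau}\pm\lambda$ have the same dimension.
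\end{prop}

\begin{proof}
For the self-adjointness we may take $m=0$. By Green's formula, $\Im\langle u,A_{0,\tau}u\rangle_{L^2}$ is a multiple of $\int_\Sigma\big(\langle u_+,\Gamma u_+\rangle-\langle u_-,\Gamma u_-\rangle\big)\dd\Sigma$, which vanishes by \eqref{eq-alg2}. So $A_{0,\tau}$ is symmetric. Proposition~\ref{prop-form} and the trace inequality $\|u_\pm\|^2_{L^2(\Sigma)}\le\varepsilon\|\nabla u_\pm\|^2+C_\varepsilon\|u_\pm\|^2$ then give
\begin{equation}\label{eq-apriori}
\|u\|_{H^1(\RR^3\setminus\Sigma)}\le C\|(A_{0,\tau}\pm\rmi)u\|,\qquad u\in\dom(A_{0,\tau}),
\end{equation}
with $C$ independent of $\tau$. Let $R_\pm:H^{\frac12}(\Sigma)\to H^1(\Omega_\pm)$ be bounded right inverses of the trace maps. For $h\in H^1(\RR^3,\CC^4)$ and $r\in[0,1]$ put
\[
\Phi_rh:=h+\frac{r\tau}{2}\,\big(R_+(\cB h|_\Sigma),\,-R_-(\cB h|_\Sigma)\big).
\]
The traces of $\Phi_rh$ are $(1\pm\frac{r\tau}{2}\cB)h|_\Sigma$, hence $\Phi_rh\in\dom(A_{0,r\tau})$. Their mean is $h|_\Sigma$, hence $\|h\|_{H^1}\le C\|\Phi_rh\|_{H^1(\RR^3\setminus\Sigma)}$. Together with \eqref{eq-apriori}, this shows that the operators
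\[
(A_{0,r\tau}\pm\rmi)\Phi_r:H^1(\RR^3,\CC^4)\to L^2(\RR^3,\CC^4)
\]
are bounded below uniformly in $r$. They are affine in $r$, and for $r=0$ they are surjective by the Fourier transform. Therefore $A_{0,\tau}\pm\rmi$ are surjective, and $A_{0,\tau}$ is self-adjoint.

For $|\lambda|\ge|m|$, truncated plane waves with supports going to infinity form a singular sequence. Finally, the antiunitary map $u\mapsto\rmi\beta\alpha_2\overline u$ commutes with $\cB$ and anticommutes with $D_m$, so it exchanges the kernels of $A_{m,\tau}\pm\lambda$.
\end{proof}

\section{Eigenvalues for large mass}\label{sec-large}

\subsection{Effective operator and main estimate}

From now on $\tau<0$ is fixed (the value $\tau=-2$ is allowed), and $A:=A_{m,\tau}$. As the large parameter we take
\[
k:=-m\tau\theta=\frac{4|\tau|}{\tau^2+4}\,m,\qquad\text{so that}\qquad m^2-k^2=\Big(\frac{\tau^2-4}{\tau^2+4}\Big)^2m^2 .
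\]
Let $\omega:=\sigma\cdot(\nu\times\dd\nu)$. The effective operator of \cite{HOP} is
\[
\Upsilon_\tau:=(\dd+\rmi\theta\omega)^*(\dd+\rmi\theta\omega)-\Big(\frac{\tau^2-4}{\tau^2+4}\Big)^2M^2+\frac{\tau^4+16}{(\tau^2+4)^2}\,K
\]
in $L^2(\Sigma,\CC^2)$, with form domain $H^1(\Sigma,\CC^2)$. It has compact resolvent. We set
\[
\lambda_j:=E_j(\Upsilon_\tau\oplus\Upsilon_\tau),\qquad V:=K-M^2,\qquad c_0:=1+\max_\Sigma|V| .
\]
It will follow from \eqref{eq-h1} that $\lambda_j+c_0\ge1$.

\begin{thm}\label{thm-main}
There are $C_0,m_0>0$ such that for $m>m_0$ the number $\cN(A^2,m^2)$ is finite and, with $\lambda_j^\pm:=\lambda_j\pm\frac{C_0}{k}(\lambda_j+c_0)$,
\begin{align}
E_j(A^2)&\le m^2-k^2+\lambda_j^+&&\text{for all }j\in\NN,\label{eq-upper}\\
E_j(A^2)&\ge m^2-k^2+\lambda_j^-&&\text{for all }j\le\cN(A^2,m^2).\label{eq-lower}
\end{align}
\end{thm}

In particular, by Proposition~\ref{prop-sa}, $\cN(A^2,m^2)$ is the number of discrete eigenvalues of $A$. Before proving the theorem we draw its consequences. The first one is \cite[Theorem~4.1]{HOP}, with the exponentially small term of that statement omitted from the error.

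\begin{cor}\label{cor-hop}
Let $\delta=\delta(m)>0$ satisfy $\delta\to0$ and $m\delta\to+\infty$. There are $b,c>0$ such that for all large $m$ and all $j\le\cN(A^2,m^2)$,
\[
(1-b\delta)\lambda_j-c\delta\le E_j(A^2)-\Big(\frac{\tau^2-4}{\tau^2+4}\Big)^2m^2\le(1+b\delta)\lambda_j+c\delta .
\]
\end{cor}

\begin{proof}
For large $m$ one has $1/k\le\delta$. As $\lambda_j+c_0>0$, one can take $b=C_0$ and $c=C_0c_0$.
\end{proof}

\begin{cor}
Assertion \textup{(B)} holds.
\end{cor}

\begin{proof}
For fixed $j$ and large $m$, \eqref{eq-upper} gives $E_{2j}(A^2)<m^2$, so that both bounds apply:
\[
E_{2j}(A^2)=m^2-k^2+E_j(\Upsilon_\tau)+\cO(1/m).
\]
For $\tau\ne-2$ we also have $E_1(A^2)>0$ by \eqref{eq-lower}. By Proposition~\ref{prop-sa}, the $j$-th positive eigenvalue of $A$ is $E_{2j}(A^2)^{\frac12}$, and it remains to expand the square root.
\end{proof}

\begin{cor}
Assertion \textup{(C)} holds.
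\end{cor}

\begin{proof}
By Theorem~\ref{thm-main},
\[
\#\{j:\lambda_j^+<k^2\}\le\cN(A^2,m^2)\le\#\{j:\lambda_j^-<k^2\}.
\]
The form of $\Upsilon_\tau\oplus\Upsilon_\tau$ differs from $\|\nabla f\|^2$ by at most $k^{-1}\|\nabla f\|^2+Ck\|f\|^2$. Hence, with the scalar Laplace-Beltrami operator $\Delta_\Sigma$,
\[
4\,\cN(-\Delta_\Sigma,k^2-Ck)\le\cN(A^2,m^2)\le4\,\cN(-\Delta_\Sigma,k^2+Ck).
\]
The Weyl law $\cN(-\Delta_\Sigma,E)=\frac{|\Sigma|}{4\pi}E+\cO(\sqrt E)$ holds on a compact surface whose metric has Lipschitz first derivatives \cite{Z}, and our metric is $C^3$. Thus $\cN(A^2,m^2)=\frac{|\Sigma|}{\pi}k^2+\cO(k)$.
\end{proof}

\subsection{Reduction to two inequalities}

As in \cite[Section~4.2]{HOP}, it is convenient to express the effective operator through the transmission condition.

\begin{lem}\label{lem-eff}
The quadratic form of $\Upsilon_\tau\oplus\Upsilon_\tau$ is
\[
\ell(f):=\int_\Sigma\big(|\nabla(Uf)|^2+V|f|^2\big)\dd\Sigma,\qquad f\in H^1(\Sigma,\CC^4).
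\]
\end{lem}

\begin{proof}
Put $x_a:=\partial_{e_a}f$ and $y_a:=\Gamma(\partial_{e_a}\Gamma)f=\rmi\big(\omega(e_a)\oplus\omega(e_a)\big)f$. Then $\partial_{e_a}(\cB f)=\cB(x_a+y_a)$ and $|y_a|=|\kappa_a|\,|f|$. By the parallelogram law,
\[
|\partial_{e_a}(Uf)|^2=\theta|x_a+y_a|^2+(1-\theta)|x_a|^2=|x_a+\theta y_a|^2+\theta(1-\theta)\kappa_a^2|f|^2 .
\]
Sum over $a$ and use $\kappa_1^2+\kappa_2^2=4M^2-2K$. The total scalar potential is
\[
\theta(1-\theta)(4M^2-2K)+V=-(1-2\theta)^2M^2+\big(\theta^2+(1-\theta)^2\big)K,
\]
which is the one in $\Upsilon_\tau$.
\end{proof}

In particular,
\begin{equation}\label{eq-h1}
\|f\|^2\le\|Uf\|_{H^1}^2\le\ell(f)+c_0\|f\|^2 .
\end{equation}
Denote $a(u):=\|Au\|^2-m^2\|u\|^2$ for $u\in\dom(A)$.

\begin{prop}\label{prop-two}
For large $k$ there are linear maps $\cE:H^1(\Sigma,\CC^4)\to\dom(A)$ and $\cJ:\dom(A)\to H^1(\Sigma,\CC^4)$ with the following properties.
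\begin{itemize}
\item[(a)] If $u=\cE f$, then $\|u\|=\|f\|$ and $a(u)\le\ell(f)-k^2\|f\|^2+\frac Ck\|Uf\|^2_{H^1}$.
\item[(b)] If $f=\cJ u$, then $\|f\|\le\|u\|$ and $a(u)\ge\ell(f)-k^2\|f\|^2-\frac Ck\|Uf\|^2_{H^1}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C_0$ be the constant of Proposition~\ref{prop-two}, and let $k>C_0$ be large. The bound \eqref{eq-upper} follows from (a), \eqref{eq-h1} and the min-max principle.

Suppose that $E_j(A^2)<E<m^2$. Then there is a $j$-dimensional subspace of $\dom(A)$ on which $a(u)\le(E-m^2)\|u\|^2$. It contains some $u\ne0$ for which $f:=\cJ u$ is orthogonal to the first $j-1$ eigenfunctions of $\Upsilon_\tau\oplus\Upsilon_\tau$. By (b) and \eqref{eq-h1},
\[
(\lambda_j^--k^2)\|f\|^2\le a(u)\le(E-m^2)\|u\|^2\le(E-m^2)\|f\|^2 .
\]
Since $a(u)<0$, the first inequality excludes $f=0$. Therefore $E\ge m^2-k^2+\lambda_j^-$, and letting $E\searrow E_j(A^2)$ gives \eqref{eq-lower}. As $\lambda_j^-\to+\infty$, only finitely many $j$ can satisfy $E_j(A^2)<m^2$.
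\end{proof}

It remains to prove Proposition~\ref{prop-two}.

\subsection{Normal coordinates}

Let $\Omega$ be one of the sets $\Omega_\pm$, and let $H:=\pm M$ be its mean curvature. By Proposition~\ref{prop-form}, $a(u)=q_{\Omega_+}(u_+)+q_{\Omega_-}(u_-)$ with the Robin forms
\[
q_\Omega(u):=\int_\Omega|\nabla u|^2\dd x-\int_\Sigma(k-H)|u|^2\dd\Sigma .
\]
Fix a small $t_0>0$, independent of $k$, and use the coordinates $x=s\mp t\nu(s)$, $(s,t)\in\Sigma\times(0,t_0)$, on a collar in $\Omega$. There one has
\begin{gather*}
\dd x=\rho^2\,\dd\Sigma\,\dd t,\qquad \rho^2=1-2tH+t^2K\ge\tfrac12,\\
|\nabla u|^2=|\partial_tu|^2+|\nabla_\parallel u|^2,\qquad \nabla_\parallel u:=(1\mp tS)^{-1}\nabla_su .
\end{gather*}
With $Z:=2H^2-K$, so that $V=H^2-Z$, we have
\[
\eta:=-\frac{\partial_t\rho}{\rho}=H+tZ+\cO(t^2),\qquad|\nabla_s\rho|\le Ct,\qquad|\nabla_s\eta|\le C .
\]
All integrals in $t$ below are over $(0,t_0)$. Let $\psi$ be the positive multiple of $e^{-kt}-e^{-kt_0}$ with $\int\psi^2\dd t=1$, and let $p:=\psi(0)$. Up to uniform errors that are exponentially small in $k$,
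\[
p^2=2k,\qquad\psi'=-k\psi,\qquad\int t\psi^2\dd t=\frac1{2k},\qquad\int t^2\psi^2\dd t=\frac1{2k^2}.
\]
Integrating $(k\mp\eta)^2=(k\mp H)^2\mp2ktZ+\cO(t+kt^2)$ against $\psi^2$, we obtain
\begin{align}
\int(\psi'+\eta\psi)^2\dd t&=(k-H)^2-Z+\cO(1/k),\label{eq-int1}\\
\int(\psi'-\eta\psi)^2\dd t&=(k+H)^2+Z+\cO(1/k).\label{eq-int2}
\end{align}
The first integral serves for the upper bound and the second for the lower bound. In both cases the potential $V$ arises from the identity
\begin{equation}\label{eq-V}
(k-H)^2-Z-2k(k-H)=V-k^2 .
\end{equation}

\subsection{Upper bound}\label{ssec-up}

\begin{proof}[Proof of Proposition~\ref{prop-two}\,\textup{(a)}]
For $v\in H^1(\Sigma,\CC^4)$ put $u:=v\psi/\rho$ in the collar and $u:=0$ in the rest of $\Omega$. Then $u\in H^1(\Omega,\CC^4)$, $\|u\|=\|v\|$ and $u|_\Sigma=pv$. Since $\rho\,\partial_tu=(\psi'+\eta\psi)v$, formulas \eqref{eq-int1} and \eqref{eq-V} give
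\[
\int|\partial_tu|^2\rho^2\dd t-(k-H)p^2|v|^2=\big(V-k^2+\cO(1/k)\big)|v|^2 .
\]
Moreover, $\rho^2|\nabla_\parallel u|^2\le\psi^2\big(|\nabla v|^2+Ct(|\nabla v|^2+|v|^2)\big)$. Hence
\[
q_\Omega(u)\le\int_\Sigma\big(|\nabla v|^2+(V-k^2)|v|^2\big)\dd\Sigma+\frac Ck\|v\|^2_{H^1}.
\]
Define $\cE f$ by applying this construction to $v=U_\pm f$ in $\Omega_\pm$. The pair of traces is $pUf$, so $\cE f\in\dom(A)$. Adding the two estimates gives (a).
\end{proof}

\subsection{Lower bound}\label{ssec-low}

The following lemma is the curved version of \eqref{eq-model}. It concerns one side of $\Sigma$ and involves no matrices.

\begin{lem}\label{lem-av}
For large $k$ there is a linear map $J_\Omega:H^1(\Omega,\CC^4)\to H^1(\Sigma,\CC^4)$ such that $v:=J_\Omega u$ and $z:=p^{-1}u|_\Sigma-v$ satisfy $\|v\|\le\|u\|$ and
\[
q_\Omega(u)\ge\int_\Sigma\Big[\Big(1-\frac Ck\Big)|\nabla v|^2+\Big(V-k^2-\frac Ck\Big)|v|^2+\frac32k^2|z|^2\Big]\dd\Sigma .
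\]
\end{lem}

\begin{proof}
Put $\phi:=\eta\psi-\psi'$, so that $\rho\phi=-\partial_t(\rho\psi)$, and define
\[
n(s):=\Big(\int\phi^2\dd t\Big)^{\frac12},\qquad v(s):=\frac1{n(s)}\int u\,\rho\phi\,\dd t .
\]
The Cauchy-Schwarz inequality gives $|v|^2\le\int|u|^2\rho^2\dd t$, hence $\|v\|\le\|u\|$. By \eqref{eq-int2} and the bounds on $\eta$ and $\psi$,
\begin{equation}\label{eq-n}
n=k+H+\frac{Z}{2k}+\cO(k^{-2}),\qquad|\nabla n|\le C,\qquad\int t^2\phi^2\dd t\le C .
\end{equation}
We may assume that $u$ is $C^1$ up to the boundary. Indeed, \eqref{eq-tan} below shows that $u\mapsto v$ is continuous in the $H^1$-norms, so the general case follows by density. Fix $s\in\Sigma$ and write
\[
u_0:=u(s,0),\qquad G_\perp^2:=\int|\partial_tu|^2\rho^2\dd t,\qquad G_\parallel^2:=\int|\nabla_\parallel u|^2\rho^2\dd t .
\]

\emph{Normal derivative.} Integration by parts gives $nv=pu_0+\int\partial_tu\,\rho\psi\,\dd t$. By the Cauchy-Schwarz inequality,
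\begin{equation}\label{eq-nor}
G_\perp\ge|pu_0-nv| .
\end{equation}

\emph{Tangential derivatives.} Differentiate $nv=\int u\rho\phi\,\dd t$ in $s$ and integrate the term containing $\nabla_s(\rho\phi)=-\partial_t(\psi\nabla_s\rho)$ by parts. As $\psi\nabla_s\rho$ vanishes at $t=0$ and at $t=t_0$, we get
\[
n\nabla v=\int\nabla_su\,\rho\phi\,\dd t+\int\partial_tu\,\psi\nabla_s\rho\,\dd t-v\nabla n .
\]
We have $|\nabla_su|\le(1+Ct)|\nabla_\parallel u|$ and $|\nabla_s\rho|\le Ct$. By the Cauchy-Schwarz inequality and \eqref{eq-n}, the three terms on the right are bounded by $(n+C)G_\parallel$, $CG_\perp/k$ and $C|v|$. Divide by $n$ and square, using $(x+y)^2\le(1+\frac1k)x^2+(1+k)y^2$. This gives
\begin{equation}\label{eq-tan}
G_\parallel^2\ge\Big(1-\frac Ck\Big)|\nabla v|^2-\frac Ck|v|^2-\frac{C}{k^3}G_\perp^2 .
\end{equation}

\emph{Conclusion.} By \eqref{eq-nor} and \eqref{eq-tan},
\begin{gather*}
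G_\perp^2+G_\parallel^2-(k-H)|u_0|^2\ge\Big(1-\frac Ck\Big)|\nabla v|^2-\frac Ck|v|^2+Q,\\
Q:=\Big(1-\frac C{k^3}\Big)|pu_0-nv|^2-(k-H)|u_0|^2 .
\end{gather*}
Insert $u_0=p(v+z)$. Then $pu_0-nv=(p^2-n)v+p^2z$, where
\[
p^2-n=k-H-\frac Z{2k}+\cO(k^{-2})
\]
by \eqref{eq-n}. Expanding the squares and using \eqref{eq-V} we find
\begin{align*}
Q&=\big(V-k^2+\cO(1/k)\big)|v|^2+\cO(1)\,\Re\langle v,z\rangle+\big(2k^2+\cO(k)\big)|z|^2\\
&\ge\Big(V-k^2-\frac Ck\Big)|v|^2+\frac32k^2|z|^2
\end{align*}
for large $k$. It remains to integrate over $\Sigma$ and to note that the part of $\Omega$ outside the collar makes a non-negative contribution to $q_\Omega(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two}\,\textup{(b)}]
For $u\in\dom(A)$ set
\[
v:=(J_{\Omega_+}u_+,J_{\Omega_-}u_-)\in H^1(\Sigma,\CC^8),\qquad \cJ u:=f:=U^*v,\qquad w:=v-Uf .
\]
Then $U^*w=0$ and $|v|^2=|f|^2+|w|^2$, so $\|f\|\le\|v\|\le\|u\|$. The number $|w(s)|$ is the distance from $v(s)$ to the range of $U(s)$, and this range contains the pair of traces of $u$. Therefore $|w|\le\big|p^{-1}(u_+,u_-)-v\big|$ on $\Sigma$, and Lemma~\ref{lem-av} on the two sides gives
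\begin{equation}\label{eq-sum}
a(u)\ge\Big(1-\frac Ck\Big)\|\nabla v\|^2+\int_\Sigma\Big(V-k^2-\frac Ck\Big)\big(|f|^2+|w|^2\big)\dd\Sigma+\frac32k^2\|w\|^2 .
\end{equation}

To compare $\nabla v$ with $\nabla(Uf)$ we integrate by parts on $\Sigma$; a similar step appears in \cite[Lemma~4.16]{HOP}. For $g\in C^2(\Sigma,\CC^4)$ the vector $U\Delta_\Sigma g$ is pointwise orthogonal to $w$, hence
\[
\int_\Sigma\big\langle\nabla(Ug),\nabla w\big\rangle\dd\Sigma=-\int_\Sigma\big\langle2\nabla U\cdot\nabla g+(\Delta_\Sigma U)g,\,w\big\rangle\dd\Sigma .
\]
By density this holds for $g=f$. As $\|f\|_{H^1}=\|U^*Uf\|_{H^1}\le C\|Uf\|_{H^1}$, it follows from $v=Uf+w$ that
\begin{align*}
\|\nabla v\|^2&\ge\|\nabla(Uf)\|^2-C\|Uf\|_{H^1}\|w\|\\
&\ge\|\nabla(Uf)\|^2-\frac Ck\|Uf\|_{H^1}^2-k\|w\|^2 .
\end{align*}
Substituting this into \eqref{eq-sum} we arrive at
\[
a(u)\ge\ell(f)-k^2\|f\|^2-\frac Ck\|Uf\|^2_{H^1}+\Big(\frac{k^2}{2}-Ck\Big)\|w\|^2 .
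\]
The last term is non-negative for large $k$. This proves (b) and completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\end{document}
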